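\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dt}[1]{\frac{d#1}{dt}}
\newcommand{\nsum}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact closure of the order parameter dynamics for globally coupled
oscillators with arbitrary frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centroid of a population of globally coupled Hopf normal forms is shown to
obey an exact closed equation whenever the coupling $K$ exceeds $9$, for any
number of oscillators and any frequency distribution, however broad. If the
frequencies have standard deviation $\sigma$, it is enough that $K>3+2\sigma$,
and the number $3$ cannot be lowered. The equation holds on the whole attractor,
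and describes every other trajectory up to an exponentially decaying error that
is uniform over populations. For $K>9$ it is of class $C^{(K-1)/2}$ on the
attractor. This is optimal: no fixed number of order parameters, linear or not,
gives a smoother equation for all populations. In particular, no analytic
reduction of fixed dimension exists for any $K>1$.
\end{abstract}

Large assemblies of interacting oscillators, from chemical media to cell
suspensions, are usually observed through a few averages rather than unit by
unit [1]. It is then important to know whether these averages, or order
parameters, follow equations of motion of their own.

For sinusoidally coupled phase oscillators, exact equations of this kind are
well known [2]. They have recently been extended to units with an amplitude [3],
including Hopf normal forms [4]. These reductions rely on special couplings,
such as a second-harmonic one, and do not cover ordinary diffusive coupling.

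This Letter deals with the diffusive case:
\begin{equation}\label{eq:zj}
\dt{z_j}=(1+i\omega_j-|z_j|^2)z_j+K(Z-z_j),\qquad j=1,\dots,N.
\end{equation}
Here $K>0$, brackets will denote population averages, and $Z=\nsum{z_j}$ is the
centroid. The natural frequencies are arbitrary real numbers, with mean
$\omega_0$ and variance $\sigma^2$.

The asymptotic regimes of Eq.~(\ref{eq:zj}) were charted in [5]. De Monte and
d'Ovidio [6] addressed the transients, by expanding the system in order
parameters and keeping only $Z$ and $W=\nsum{\omega_j(z_j-Z)}$. Their method has
been applied to other units [7], and their equations have been integrated on an
invariant plane [8]. The truncation, however, requires a narrow distribution and
comes with no error bound. Rigorous reductions of strongly coupled systems are
also available [9], but the coupling has to be large compared with the mismatch.
To our knowledge, neither an exact closure valid for all distributions nor a
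limit on such closures has been established for Eq.~(\ref{eq:zj}).

Our purpose is to provide both. Let $\A$ be the global attractor, that is, the
union of the solutions that are bounded for all real times, and let
$\|u\|^2=\nsum{|u_j|^2}$. By a \emph{closure of class $C^r$ with $n$ variables}
we mean a smooth map $Y:\mathbb{C}^N\to\mathbb{R}^n$, having $\re Z$ and $\im Z$
among its components, together with a $C^r$ vector field $G$ such that
$dY/dt=G(Y)$ along all the solutions in $\A$. Both may depend on the population.
Noninteger $r$ refers to H\"older classes. We prove four statements.

\medskip\noindent
{\bf (A)} \emph{Let $s=\min(\sigma,\sqrt K)$ and suppose that $K>3+2s$, which is
true for every population if $K>9$. Either $\A=\{0\}$, and all solutions die out,
or there are Lipschitz maps $H:\mathbb{C}\to\mathbb{C}^N$ and
$G:\mathbb{C}\to\mathbb{C}$, commuting with rotations, such that $\nsum{H(Z)}=Z$
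and, on $\A$,
\begin{equation}\label{eq:exact}
z=H(Z),\qquad \dt{Z}=G(Z).
\end{equation}
For every solution of Eq.~(\ref{eq:zj}) there is then a solution of
$d\zeta/dt=G(\zeta)$ with
\begin{equation}\label{eq:track}
|Z(t)-\zeta(t)|\le\|z(t)-H(\zeta(t))\|\le Ce^{-(K-1-s)t},\qquad t\ge1,
\end{equation}
where $C$ depends only on $K$ and $s$.}

\medskip\noindent
{\bf (B)} \emph{If $K>9$, then $H$ and $G$ are of class $C^{(K-1)/2}$ on the
closed disc $Z(\A)$. If $3<K\le9$ and $1\le r<(K-1)/2$, they are of class $C^r$
there, provided $\sigma$ is below a bound depending only on $K$ and $r$.}

\medskip\noindent
{\bf (C)} \emph{Let $K>1$ and $r>\max(1,(K-1)/2)$. For every $n$ there are
populations, with arbitrarily small $\sigma$, that have no closure of class $C^r$
with $n$ variables. If $1<K<3$, there are populations with arbitrarily small
$\sigma$ for which $dZ/dt$ is not a function of $Z$ on $\A$.}

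\medskip\noindent
{\bf (D)} \emph{For $K>1$, every population has a continuous closure with at most
$4K/(K-1)+3$ linear variables, which determine the microscopic state on $\A$. For
each integer $k\ge1$ with $k(K-1)<K$, there are populations whose state on $\A$
cannot be determined by fewer than $2k$ continuous real variables.}

\medskip
Statements (B) and (C) give a sharp threshold. For $r>4$ and $K>1$,
\emph{all populations admit a closure of class $C^r$ with a bounded number of
variables if and only if $K\ge2r+1$, and in that case the centroid alone
suffices.}

The construction behind (A) is the cone method for inertial manifolds [10]. The
new point is a choice of cone that is insensitive to the spread of the
frequencies. Obstructions to smooth reductions are known for parabolic equations
with specially designed nonlinearities [11]. In (C) the nonlinearity is fixed,
and only the frequencies are at our disposal.

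\medskip
{\it Deduction.} We use the scalar product $(u,v)=\nsum{u_j^*v_j}$ and the unit
vector $\one=(1,\dots,1)$, and set $a=K-1$. Eq.~(\ref{eq:zj}) becomes
$\dot z=Lz-f(z)$, with $f(z)_j=|z_j|^2z_j$ and
\begin{equation}\label{eq:L}
(Lu)_j=(i\omega_j-a)u_j+K\nsum{u},\qquad
\re(u,Lu)=K|\nsum{u}|^2-a\|u\|^2 .
\end{equation}
The largest amplitude $\varrho=\max_j|z_j|$ satisfies
$\dot\varrho\le\varrho(1-\varrho^2)$. Hence $\varrho(t)^2\le1/(1-e^{-2t})$ for
$t>0$, and $\A$ is a compact connected set on which $|z_j|\le1$. From now on we
assume $K>3+2s$ and $\A\ne\{0\}$.

The first step is to choose the axis of the cone. Given a unit vector $\varphi$,
write $L\varphi=\lambda\varphi+d$ with $d\perp\varphi$, and put
$E=K(1-|\nsum{\varphi}|^2)$, so that $\re\lambda=1-E$. We claim that $\varphi$
can be chosen with
\begin{equation}\label{eq:axis}
E\le1,\qquad h+\|d\|\le s,\qquad\text{where } h=\sqrt{E(K-E)}.
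\end{equation}
If $s=\sigma$ we take $\varphi=\one$, for which $E=0$ and $\|d\|=\sigma$.

For $s=\sqrt K$, suppose that $\|(L-\frac12-i\xi)u\|>\frac12\|u\|$ for all real
$\xi$ and all $u\ne0$. By compactness, the right-hand side can be replaced by
$q\|u\|$ for some $q>\frac12$. On the other hand, a nonzero solution in $\A$
satisfies $\|\dot z-(L-\frac12)z\|\le\frac12\|z\|$, because $|z_j|\le1$.
Plancherel's identity for $e^{-\epsilon|t|}z(t)$ then gives
$q\le\frac12+\epsilon$ for every $\epsilon>0$, a contradiction. There are thus a
real $\xi$ and a unit $\varphi$ with $\|(L-\frac12-i\xi)\varphi\|\le\frac12$.
This implies $(\frac12-E)^2+\|d\|^2\le\frac14$, so that $E\le1$ and
$\|d\|^2\le E(1-E)$. By the Cauchy--Schwarz inequality,
\[
h+\|d\|\le\sqrt E\,\sqrt{K-E}+\sqrt{1-E}\,\sqrt E\le\sqrt K ,
\]
and the claim is proved.

Next we fix $\beta=\min\{4,(3+K-2s)/2\}$, so that $3<\beta<K-2s$. For amplitudes
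larger than $\sqrt{\beta/3}>1$ we continue the modulus $|z_j|^3$ of the cubic term
along its tangent line. The modified system has a flow $\Phi_t$ defined for all
real times, and the same attractor. Every solution of Eq.~(\ref{eq:zj}) solves it
after a time that depends only on $\beta$. The Jacobian of the modified cubic
term is symmetric, with eigenvalues in $[0,\beta]$. The difference $u$ of two
solutions therefore obeys
\begin{equation}\label{eq:diff}
\dot u=(L-B(t))u,\qquad -(a+\beta)\|u\|^2\le\re(u,\dot u)\le\|u\|^2 ,
\end{equation}
where $B$ is real-linear and symmetric, and $0\le B\le\beta$.

Let $\vartheta$ be the angle between the complex lines spanned by $\varphi$ and
$\one$. Then $\sin^2\vartheta=E/K<1/3$. Set $\chi=\pi/4-\vartheta$ and, for
$u=x\varphi+y$ with $y\perp\varphi$, define
\[
Q=|x|^2\sin^2\chi-\|y\|^2\cos^2\chi=(Ju,u),\qquad
V=\tfrac12\left(|x|^2\tan\chi+\|y\|^2\cot\chi\right),
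\]
with $J$ self-adjoint. The form $V$ is not smaller than $|Q|$, than $|x|\|y\|$,
and than a universal positive multiple of $\|u\|^2$. If $Q\ge0$, the vector $u$
makes an angle of at most $\chi$ with $\varphi$, and hence of at most $\pi/4$
with $\one$:
\begin{equation}\label{eq:mean}
Q(u)\ge0\quad\Longrightarrow\quad\|u\|\le\sqrt2\,|\nsum{u}| .
\end{equation}

We now differentiate $Q$. By Eq.~(\ref{eq:L}), $\re(y,Ly)\le(E-a)\|y\|^2$.
Moreover, the component of $(L+L^\dagger)\varphi$ orthogonal to $\varphi$ is a
vector $2\mathbf{h}$ with $\|\mathbf{h}\|=K\sin\vartheta\cos\vartheta=h$, and
$(\varphi,Ly)=(2\mathbf{h}-d,y)$. Hence
\begin{align*}
\re(Ju,Lu)&\ge(1-E)|x|^2\sin^2\chi+(a-E)\|y\|^2\cos^2\chi\\
&\qquad-(2h\sin^2\chi+\|d\|)\,|x|\|y\|\\
&\ge\left(1-\tfrac K2\right)Q
+\left[\left(\tfrac K2-E\right)\sin2\chi-2h\sin^2\chi-\|d\|\right]V .
\end{align*}
Since $K/2-E=(K/2)\cos2\vartheta$ and $h=(K/2)\sin2\vartheta$, the square bracket
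equals $K/2-h-\|d\|$. For the nonlinear part, $\|B-\beta/2\|\le\beta/2$ gives
$\re(Ju,Bu)\le\frac\beta2(Q+\|Ju\|\|u\|)$. With $k_0=\sin\chi\cos\chi$ we have
$\|Ju\|\|u\|\le\frac12(k_0\|u\|^2+\|Ju\|^2/k_0)=V$. Using Eq.~(\ref{eq:axis}), we
arrive at
\begin{equation}\label{eq:cone}
\frac12\dt{Q}\ge-\nu Q+\delta V,\qquad
\nu=\frac{K+\beta}2-1,\qquad\delta=\frac{K-\beta}2-s>0 .
\end{equation}
The size of the population does not appear here, and the frequencies enter only
through $s$.

In particular $e^{2\nu t}Q$ never decreases. Integrating Eq.~(\ref{eq:cone}) and
using Eq.~(\ref{eq:diff}) to bound $\|u(t)\|$ from below, we obtain two further
properties, with a constant $c=c(K,s)>0$:
\begin{itemize}
\item[(i)] If $Q\ge0$ for all $t\le t_0$, then
$\int_{-\infty}^{t_0}e^{2\nu t}\|u\|^2dt<\infty$ and
$Q(u(t_0))\ge c\|u(t_0)\|^2$.
\item[(ii)] If $Q\le0$ for all $t\ge0$, then for these times
$c\|u(t)\|^2\le-Q(u(t))\le e^{-2(\nu+\delta)t}\|u(0)\|^2$.
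\end{itemize}
The last inequality uses $V\ge|Q|$. Note that $\nu+\delta=K-1-s$.

Let $\M$ be the set of points $z$ such that $Q(\Phi_tz)\ge0$ for all $t$. It is
closed, and invariant under the flow and under rotations. It contains $\A$,
because along a bounded solution $e^{2\nu t}Q\to0$ as $t\to-\infty$. If $u$ is the
difference of two solutions in $\M$, property (i), applied to each of them, shows
that $e^{2\nu t}Q(u)\to0$ along a sequence $t\to-\infty$. Thus $Q(u)\ge0$ at all
times. By Eq.~(\ref{eq:mean}), $\M$ is the graph of a function $H$ of the
centroid, with Lipschitz constant $\sqrt2$.

This function is defined on all of $\mathbb{C}$. Indeed, differences of points of
$\Phi_T(\mathbb{C}\varphi)$ satisfy $Q\ge0$ for $T\ge0$. By Eqs.~(\ref{eq:diff})
and (\ref{eq:mean}), the map $x\mapsto\nsum{\Phi_T(x\varphi)}$ is then
bi-Lipschitz. Its image is closed, and is open by invariance of domain, so it is
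the whole plane. The points of $\Phi_T(\mathbb{C}\varphi)$ with a given centroid
$Z$ have norm at most $\sqrt2|Z|$, and any of their limits as $T\to\infty$ lies in
$\M$. Taking for $G(Z)$ the average of the modified vector field at $H(Z)$, we
obtain Eq.~(\ref{eq:exact}).

It remains to prove Eq.~(\ref{eq:track}). Given $z$, choose $v_T\in\M$ such that
$\Phi_Tv_T$ and $\Phi_Tz$ have the same centroid. By Eq.~(\ref{eq:mean}), their
difference has $Q\le0$ at time $T$, and hence on $[0,T]$. Property (i) gives
\[
c\|v_T\|^2\le Q(v_T)\le Q(v_T)-Q(v_T-z)\le2\|v_T\|\|z\|+\|z\|^2 ,
\]
so $\|v_T\|$ is at most a constant times $\|z\|$. For a limit point $v$ of the
$v_T$, property (ii) applies to $\Phi_tz-\Phi_tv$. We use this from the time at
which the original and the modified solutions coincide. The earlier times $t\ge1$
are absorbed in $C$, by the bound on $\varrho$ and Eq.~(\ref{eq:diff}). This
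proves (A).

\medskip
{\it Analysis.} The smoothness of $G$ is decided by the way in which the locked
state is approached. We shall use twice the following elementary expansion.

\emph{Let $Y(t)=O(e^{-\gamma t})$, $\gamma>0$, solve $\dot Y=G(Y)$, where $G$ is
of class $C^r$ near $0$, $r>1$, and $G(0)=0$. For every $\gamma'<r\gamma$,
\begin{equation}\label{eq:exp}
Y(t)=\sum_\lambda p_\lambda(t)e^{\lambda t}+O(e^{-\gamma't}).
\end{equation}
The sum is finite, the $p_\lambda$ are polynomials, and each $\lambda$ is a sum of
one or more eigenvalues of $DG(0)$ having real part at most $-\gamma$.}

The terms with $\re\lambda>-\gamma'$ are uniquely determined by $Y$. To prove
Eq.~(\ref{eq:exp}), start from the empty sum and $\gamma'=\gamma$, and insert the
expansion in the Taylor formula for $G(Y)-DG(0)Y$. The result is a sum of the same
type, with an error $O(e^{-\min(\gamma'+\gamma,r\gamma)t})$. Solving the linear
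equation with this forcing gives the expansion for any exponent below
$\min(\gamma'+\gamma,r\gamma)$. Homogeneous terms with $\re\lambda>-\gamma$ are
excluded by the decay of $Y$. Finitely many repetitions complete the proof.

Let us now find the spectrum of a locked state, that is, of a nonzero solution
$ze^{i\Omega t}$. Setting $D=\mathrm{diag}(|z_j|^2)$ and $M=L-D-i\Omega$, we have
$Mz=0$. Let
\[
S=\|z\|^2,\qquad m=\nsum{|z_j|^4}/S\ge S,\qquad\eta=K(1-|Z|^2/S).
\]
The identity $\re(z,Mz)=0$ reads $\eta=1-m$. If $\eta=0$, all the $z_j$ coincide,
and so do the frequencies. Then $H(Z)=Z\one$, and $G$ is a polynomial on $Z(\A)$.
We may therefore assume $0<\eta<1$.

Each component of $Mz=0$ gives
\[
|z_j|^2(a+|z_j|^2)^2\le K^2|Z|^2=K(a+m)S\le K(a+m)m .
\]
As $\max_j|z_j|^2\ge m$, it follows that $\max_j|z_j|^2\le Km/(a+m)$, and hence
\begin{equation}\label{eq:tau}
\tau^2:=\frac{\|(D-m)z\|^2}{S}\le m\left(\max_j|z_j|^2-m\right)
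\le\frac{m^2\eta}{a+m}.
\end{equation}

In the rotating frame, the linearized equation is
$\dot u_j=(Mu)_j-2\re(z_j^*u_j)z_j$, and $iz$ lies in its kernel. Modulo $iz$,
write $u=xz+\sqrt S\,y$ with $x$ real and $y\perp z$. Then
\begin{gather*}
\dot x=-2mx+\ell(y),\qquad\dot y=Ay+xb,\qquad b=-2(D-m)z/\sqrt S,\\
\ell(y)=\left[2K\re(Z^*\nsum{y})-4\re((D-m)z,y)\right]/\sqrt S .
\end{gather*}
Here $A$ is the compression of the linearization to $z^\perp$, and we used
$M^\dagger z=(M+M^\dagger)z$ to compute $\ell$. Since
$K|\nsum{y}|^2\le\eta\|y\|^2$, we have $\re(y,Ay)\le-(a-\eta)\|y\|^2$ and
$\|\ell\|\le2\sqrt{\eta(a+m)}+4\tau$. Also $\|b\|=2\tau$, so that
Eq.~(\ref{eq:tau}) yields
\begin{equation}\label{eq:loop}
\|\ell\|\|b\|\le4m\eta+\frac{8m^2\eta}{a+m}.
\end{equation}

The eigenvalues with $\re\Lambda>-(a-\eta)$ are the zeros of
$\Lambda+2m-\ell((\Lambda-A)^{-1}b)$. The last term is bounded by
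$\|\ell\|\|b\|/(\re\Lambda+a-\eta)$. Put $\Gamma=a-\eta-2m\ge a-2$, and suppose
that
\[
0<\kappa<\Gamma/2,\qquad\kappa(\Gamma-\kappa)>\|\ell\|\|b\| .
\]
We apply Rouch\'e's theorem on the line $\re\Lambda=-g$, where $g=a-\eta-\kappa$,
and on the circle $|\Lambda+2m|=\kappa$. It shows that exactly one eigenvalue
$-\mu$ lies to the right of the line. This eigenvalue is real and simple, and
$|\mu-2m|<\kappa$.

If $K>9$, then $\Gamma>6$ and the bound (\ref{eq:loop}) is less than $5m\eta$. We
can take $\kappa=m\eta$, and get
\begin{equation}\label{eq:ratio}
0<\mu<2-\eta,\qquad g\ge a-2\eta>\nu,\qquad
\frac g\mu>\frac{a-2\eta}{2-\eta}\ge\frac a2 .
\end{equation}
If $3<K\le9$, we take the real scalar product of $Mz=0$ with $\epsilon=z-Z\one$.
The cubic term is monotone, so $a\|\epsilon\|^2\le\sigma|Z|\|\epsilon\|$, and
$\eta\le K\sigma^2/a^2$. For small $\sigma$ we can take $\kappa=14\eta/(a-2)$, so
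that $\mu\to2$ and $g\to a$ uniformly as $\sigma\to0$. In both cases of (B),
denoting by $r$ the smoothness claimed there, every locked state satisfies
\begin{equation}\label{eq:gap}
\mu>0,\qquad g>\max(\nu,r\mu).
\end{equation}

On $\M$ the amplitude $R=|Z|$ obeys a scalar autonomous equation, and $Z(\A)$ is a
disc $R\le R_*$. The equilibria in $(0,R_*]$ are locked states, and $R_*$ is one
of them. They are all asymptotically stable by Eq.~(\ref{eq:gap}), so there are no
others, and $\dot R>0$ on $(0,R_*)$. Up to rotations, $\A$ thus consists of the
origin, the locked state and one connecting orbit $z(t)$. The map
$(t,\phi)\mapsto e^{i\phi}Z(t)$ is an analytic local diffeomorphism, so $H$ is
analytic for $0<R<R_*$.

Consider next the origin. Since an orbit leaves it, $L$ has an eigenvalue with
$\re\lambda\ge0$. There is only one, because by Eq.~(\ref{eq:L}) the trace of $L$
on an invariant complex plane has real part at most $2-K<0$. Its eigenvector has
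nonzero average, again by Eq.~(\ref{eq:L}). A local center-unstable manifold,
which can be chosen of any finite smoothness, contains all the points whose past
stays near the origin [12]. It is a graph over $Z$, and therefore coincides there
with the graph of $H$.

Finally, in the rotating frame, $z(t)$ converges exponentially to a point $z_*$ of
the normally hyperbolic circle of locked states. Fix $g'$ with
$\max(\nu,r\mu)<g'<g$ and put $\rho=e^{-\mu t}$. Eq.~(\ref{eq:exp}), applied to
our polynomial vector field, gives
\[
z(t)=z_*+c_1\rho+c_2\rho^2+\dots+O(\rho^{g'/\mu}).
\]
The coefficients are constant, because $-\mu$ is simple and its further multiples
above $-g$ are not eigenvalues. For the same reason they all vanish if $c_1$ does.
This would give $z(t)-z_*=O(e^{-g't})$, which is impossible because
$e^{2\nu t}Q(z(t)-z_*)$ is positive and nondecreasing. Thus $c_1$ is an
eigenvector for $-\mu$.

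Differentiating the equation for the remainder repeatedly shows that all its time
derivatives are $O(e^{-g't})$. Its $k$-th derivative in $\rho$ is therefore
$O(\rho^{g'/\mu-k})$, and $z$ is of class $C^r$ in $\rho$ up to $\rho=0$. Moreover
$dR/d\rho\ne0$ there. Otherwise, for a suitable real $\phi$, the average of
$e^{i\phi\rho}z-z_*$ would be $o(\rho)$. The Lipschitz property of $H$ would then
give $c_1=-i\phi z_*$, a vector in the kernel. We can thus use $R$ as a $C^r$
coordinate up to $R_*$. Hence $H$, and with it $G$, is of class $C^r$ on the
closed disc, and (B) is proved. Extending $G$ from the disc to the plane gives a
closure of that class.

\medskip
{\it Obstruction.} The exponent $a/2$ compares two rates. The amplitude of the
bulk relaxes at rate $2$, while an oscillator whose frequency is far from the bulk
relaxes at a rate close to $a$. To prove (C), we show that each such oscillator
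leaves its own mark on the centroid, even on the attractor.

Let $K>1$, and take $N-2k$ oscillators of frequency $0$ and $k$ pairs of
frequencies $\pm\omega_j$. The variance tends to zero as $N\to\infty$. We restrict
to the invariant subspace in which the bulk has a common real position $x$ and the
members of each pair are complex conjugate. With $w=1/N$,
\begin{equation}\label{eq:out}
\begin{gathered}
\dot x=-(a+x^2)x+KZ,\qquad\dot z_j=(i\omega_j-a-|z_j|^2)z_j+KZ,\\
Z=(1-2kw)x+2w\sum_{j=1}^k\re z_j .
\end{gathered}
\end{equation}
We treat $w$ as a real parameter. For $w=0$, one branch of the one-dimensional
unstable manifold of the origin is $x_0(t)=(1+e^{-2t})^{-1/2}$. On it, $z_j$ is
the unique bounded solution of the contracting equation
\begin{equation}\label{eq:driven}
\dot z=pz+Kx_0(t)-|z|^2z,\qquad p=i\omega-a,
\end{equation}
with $\omega=\omega_j$. This orbit tends to an equilibrium with eigenvalues $-2$,
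$\Lambda_j$ and $\Lambda_j^*$, where
\[
\Lambda_j=-a-2D_j+i\sqrt{\omega_j^2-D_j^2},\qquad
D_j\left[(a+D_j)^2+\omega_j^2\right]=K^2 .
\]

We first show that, \emph{for large $\omega$, the expansion (\ref{eq:exp}) of the
bounded solution of Eq.~(\ref{eq:driven}) contains a nonzero term
$e^{\Lambda t}$}, where $\Lambda$ is the corresponding eigenvalue. This term is
exponentially small in $\omega$. Following the idea of Kruskal and Segur [13], we
detect it near the singularity $t=-i\pi/2$ of $x_0$.

Consider the strip $|\im t|<\pi/2-1/\omega$ and the half-plane $\re t>1/\omega$.
On both, $x_0$ is holomorphic and $O(\omega^{1/2})$. On bounded holomorphic
functions in these two domains we define, respectively,
\[
I^uF(t)=\int_0^\infty e^{p\xi}F(t-\xi)\,d\xi,\qquad
I^sF(t)=i\int_0^\infty e^{ip\xi}F(t-i\xi)\,d\xi .
\]
Both operators invert $d/dt-p$, and their norms are at most $1/a$ and $1/\omega$.
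Thus $I^sx_0=O(\omega^{-1/2})$. The same bound holds for
$I^ux_0=(I^u\dot x_0-x_0)/p$. Indeed, near a singularity $|\dot x_0|$ grows like
the distance to the power $-3/2$, so that $I^u\dot x_0=O(\omega^{1/2})$.

Put $z^\sharp(t)=z(t^*)^*$. For either operator $I$, the map
$z\mapsto I(Kx_0-z^2z^\sharp)$ is a contraction on a ball of radius
$O(\omega^{-1/2})$. The two fixed points satisfy
\begin{equation}\label{eq:us}
z^u=KI^ux_0+O(\omega^{-3/2}),\qquad z^s=KI^sx_0+O(\omega^{-3/2}),
\end{equation}
and solve Eq.~(\ref{eq:driven}) for real $t$. The first is the bounded solution.
The second is, by uniqueness, $i\pi$-periodic like $x_0$. Being bounded, it is a
convergent power series in $e^{-2t}$.

In the intersection of the two domains,
\begin{equation}\label{eq:gamma}
I^ux_0-I^sx_0=\frac{\Gamma(p/2)\,\Gamma((1-p)/2)}{2\sqrt\pi}\;e^{pt},
\end{equation}
where $\Gamma$ now denotes Euler's function. For $0<\re p<1$ and $\im p>0$, this
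follows by turning the vertical path onto the real axis, which gives the beta
integral $\int_{-\infty}^\infty e^{-pt}x_0(t)\,dt$. Both sides are analytic in $p$
for $\re p<1$, $\im p>0$, so the identity holds for our $p$. By Stirling's
formula, the coefficient in Eq.~(\ref{eq:gamma}) has modulus asymptotic to
$\sqrt{2\pi/\omega}\,e^{-\pi\omega/2}$. At $t=2/\omega-i(\pi/2-2/\omega)$ the
right-hand side therefore has modulus asymptotic to $e^{-2}\sqrt{2\pi/\omega}$.
This exceeds the errors in Eq.~(\ref{eq:us}), so $z^u\ne z^s$.

By analyticity the two solutions also differ for real $t$. Their difference solves
a real planar linear system whose matrix converges exponentially to one with
eigenvalues $\Lambda$ and $\Lambda^*$. It is thus asymptotic to a nonzero
combination of $e^{\Lambda t}$ and $e^{\Lambda^*t}$. Since the expansion of $z^s$
has only real exponents, the claim follows.

We now return to $w>0$. The hypothesis on $r$ allows us to choose
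$0<\gamma<\min(a,2)$ and $\gamma'$ with $a<\gamma'<r\gamma$. We fix distinct
positive frequencies $\omega_j$, so large that the claim holds and
\[
a+2D_j<\gamma',\qquad2D_j<\min(a,2).
\]
The $\Lambda_j$ are distinct. None of them is a sum of two or more eigenvalues,
since such a sum is either real or has real part at most $-a-\min(a,2)$.

For small $w$, all these properties of the spectrum persist, and so does the orbit
from the origin to the stable equilibrium. We normalize time by $x(0)=1/\sqrt2$.
The deviation $q(t)$ from the equilibrium is then continuous in $w$, and is
$O(e^{-\gamma t})$ uniformly. In the absence of resonances, the term of exponent
$\Lambda_j$ in the expansion of $q$ solves the linearized equation. It is thus
$C_j\xi_je^{\Lambda_jt}$, where $\xi_j$ is the eigenvector.

The coefficient $C_j$ is continuous in $w$. Indeed, the normal form procedure [12]
gives a polynomial $\psi_j(q)$, continuous in $w$, whose linear part is the left
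eigenvector dual to $\xi_j$, and which satisfies
$\dot\psi_j=\Lambda_j\psi_j+O(|q|^l)$ with $l\gamma>\gamma'$. Then
$C_j=\lim_{t\to\infty}e^{-\Lambda_jt}\psi_j(q(t))$, uniformly in $w$. We have shown
that $C_j\ne0$ for $w=0$, so the same is true for small $w$.

For small $w>0$, the centroid of $\xi_j$ is also nonzero. If it vanished, the
linearized equations (\ref{eq:out}) would decouple, and only the $j$-th pair could
have the eigenvalue $\Lambda_j$. The centroid would then be $2w$ times a
coordinate of an eigenvector of a real $2\times2$ matrix with nonreal eigenvalues.
Such a coordinate is never zero.

For large $N$ we have thus found an orbit in $\A$ along which the expansion of
$Z(t)$ contains $k$ distinct exponents with real part above $-\gamma'$. Suppose
that a closure of class $C^r$ with $n$ variables exists. Along this orbit $Y$
tends to a zero of $G$, with error $O(e^{-\gamma t})$. By Eq.~(\ref{eq:exp}), each
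of the $k$ exponents is a sum of fewer than $r$ eigenvalues of one $n\times n$
matrix. Hence $k\le(n+1)^r$, which is false if $k$ was chosen large enough.

If $K<3$, we take $k=1$ and $a+2D_1<2$. The slowest exponents are then $\Lambda_1$
and $\Lambda_1^*$, so $Z(t)$ oscillates around its limit and crosses it with
nonzero velocity. At the equilibrium, $Z$ has the same value and zero velocity.
This completes the proof of (C).

\medskip
{\it Dimension.} If smoothness is given up, the number of variables is bounded for
every $K>1$. By Eq.~(\ref{eq:L}) and the monotonicity of $f$, the ordered
eigenvalues of the symmetric part of the Jacobian are at most $1,1,-a,-a,\dots$
Volumes of dimension $l\ge2$ therefore grow at a rate of at most $2K-la$, and all
the local Lyapunov dimensions of the time-one map are at most $2K/a$. By Hunt's
theorem [14], their maximum bounds the upper box dimension of $\A$. Almost every
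linear map into $\mathbb{R}^n$ is one-to-one on a compact set whose box dimension
is below $n/2$ [15]. Adding $Z$ to such a map gives at most $4K/a+3$ variables.
The state on $\A$, and hence their time derivative, is a continuous function of
them.

Conversely, take $k$ equal clusters with widely separated frequencies. On the
cluster subspace, the eigenvalues of $L$ solve
$(K/k)\sum_j(\lambda+a-i\omega_j)^{-1}=1$, and are thus close to
$K/k-a+i\omega_j$. If $ka<K$, they all have positive real part. Then $\A$ contains
a ball of real dimension $2k$, which cannot be mapped continuously and injectively
into a space of lower dimension. This proves (D). The number of variables needed to
determine the state is therefore of order $1/(K-1)$ as $K\downarrow1$, and is
unbounded for $K\le1$.

\medskip
{\it Comparison.} We can now place the truncation of [6] with respect to the exact
dynamics. Let $\alpha=K/2-\sqrt{K^2/4-\sigma^2}<1$. The truncated equations have
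the invariant plane $W=i\alpha Z$, on which
\begin{equation}\label{eq:trunc}
\dt{Z}=(1-\alpha+i\omega_0-|Z|^2)Z .
\end{equation}
Statement (A) shows that a closed equation for $Z$ is not an artifact of the
truncation, nor of a narrow distribution. On the attractor, $W$ and all the higher
variables of the hierarchy are exact functions of the centroid. In the cases
covered by (B), $G$ is determined by a single transient, the one leading from the
origin to the locked state.

The polynomial form of Eq.~(\ref{eq:trunc}), on the other hand, survives only for
special populations. For two equal clusters of frequencies $\omega_0\pm\sigma$,
the leading eigenvector of $L$ has components of equal modulus. It spans an
invariant plane, on which
\[
G(Z)=\left(1-\alpha+i\omega_0-\frac{|Z|^2}{1-\alpha/K}\right)Z .
\]
The squared locked amplitude is thus $(1-\alpha)(1-\alpha/K)$, against $1-\alpha$
in Eq.~(\ref{eq:trunc}). Statement (C) shows that no polynomial closure of fixed
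size is exact for all populations, however small their variance. The truncation
keeps one advantage: it is explicit, and it also models the fast initial stage
that follows a perturbation, during which the bound (\ref{eq:track}) is of order
one.

We have shown that a coupling threshold independent of the population makes the
centroid an autonomous variable, and we have found the best smoothness that a
macroscopic equation of bounded dimension can have above that threshold. One range
remains open. For $3\le K\le9$ and $\sigma\ge(K-3)/2$, we do not know whether the
centroid alone always suffices. The smallest coupling threshold valid for all
distributions thus lies between $3$ and $9$.

\bigskip\noindent
[1] Y. Kuramoto, {\it Chemical Oscillations, Waves and Turbulence}, Springer,
Berlin (1984). S. Dan{\o}, P. G. S{\o}rensen, and F. Hynne, Nature {\bf 402}, 320
(1999).\\

\noindent
[2] S. Watanabe and S. H. Strogatz, Phys. Rev. Lett. {\bf 70}, 2391 (1993). E. Ott
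and T. M. Antonsen, Chaos {\bf 18}, 037113 (2008).\\

\noindent
[3] R. Cestnik and E. A. Martens, Phys. Rev. Lett. {\bf 132}, 057201 (2024).
E. A. Martens and S. Dharmavaram, arXiv:2607.12210 (2026).\\

\noindent
[4] K. Tokunaga, arXiv:2608.04000 (2026); arXiv:2610.28715 (2026).\\

\noindent
[5] P. C. Matthews, R. E. Mirollo, and S. H. Strogatz, Physica D {\bf 52}, 293
(1991).\\

\noindent
[6] S. De Monte and F. d'Ovidio, {\it Dynamics of order parameters for a
population of globally coupled oscillators}, arXiv preprint (2001); Europhys.
Lett. {\bf 58}, 21 (2002).\\

\noindent
[7] S. De Monte, F. d'Ovidio, and E. Mosekilde, Phys. Rev. Lett. {\bf 90}, 054102
(2003). N. Komin and R. Toral, arXiv:1003.1061 (2010).\\

\noindent
[8] G. M. Pritula, V. I. Prytula, and O. V. Usatenko, arXiv:1606.02526 (2016).\\

\noindent
[9] J. K. Hale, J. Dynam. Differential Equations {\bf 9}, 1 (1997). M. Maghenem,
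E. Panteley, and A. Lor\'{\i}a, arXiv:2205.15646 (2022).\\

\noindent
[10] J. Mallet-Paret and G. R. Sell, J. Amer. Math. Soc. {\bf 1}, 805 (1988).
M. Miklav\v{c}i\v{c}, J. Dynam. Differential Equations {\bf 3}, 437 (1991).
S. Zelik, arXiv:1303.4457 (2013).\\

\noindent
[11] A. Eden, V. Kalantarov, and S. Zelik, arXiv:1108.0217 (2011). A. Kostianko
and S. Zelik, arXiv:2102.03473 (2021), which also presents G. Sell's example of
limited smoothness.\\

\noindent
[12] A. Vanderbauwhede, Dynamics Reported {\bf 2}, 89 (1989).\\

\noindent
[13] M. D. Kruskal and H. Segur, Stud. Appl. Math. {\bf 85}, 129 (1991).\\

\noindent
[14] B. R. Hunt, Nonlinearity {\bf 9}, 845 (1996).\\

\noindent
[15] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. {\bf 65}, 579 (1991).

\end{document}
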